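\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}
\newcommand{\ind}[1]{\langle #1\rangle}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{Characterizing all minimal 2-connected non-hamiltonian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{HC-obstruction} is a 2-connected non-hamiltonian graph all of whose 2-connected proper induced subgraphs are hamiltonian. Such graphs have been classified among claw-free, split, triangle-free and wheel-free graphs. We classify them among all graphs. They are the thetas, the pyramids, and two explicit families obtained from wheels and prisms by adding edges. It follows that every 2-connected non-hamiltonian graph has a 2-connected induced subgraph whose vertices of degree 2 rule out a Hamilton cycle.
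\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multi-graphs, and undefined terms are as in \cite{BM}. We write $u\sim v$ if $u$ and $v$ are adjacent, $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, and $N_S(v)$ for $N(v)\cap S$. The subgraph induced by $S$ is $\ind{S}$, and a subgraph is often identified with its vertex set. A vertex is \emph{complete} to $S$ if it is adjacent to all of $S$. A \emph{$2$-cut} is a vertex-cut of size 2.

A \emph{theta} consists of two vertices joined by three paths. A \emph{pyramid} consists of a vertex joined by three paths to the three vertices of a triangle. A \emph{prism} consists of two disjoint triangles joined by three disjoint paths. In all three cases the paths are internally disjoint and have length at least 2, and \emph{we allow an extra edge between the two ends of any of the paths}.

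The forbidden pairs and triples that make a 2-connected graph hamiltonian are known, see \cite{FG,FGJ}. To treat all forbidden sets at once, one needs the list of minimal counterexamples. For Hamilton paths this list is short.

\begin{theorem}[Duffus, Gould and Jacobson \cite{DGJ}]
Every connected graph without a Hamilton path contains an induced claw $K_{1,3}$ or an induced net (a triangle with a pendant edge at each vertex).
\end{theorem}

Following Cheriyan, Hajebi, Qu and Spirkl \cite{CHQS}, we call a 2-connected non-hamiltonian graph an \emph{HC-obstruction} if all its 2-connected proper induced subgraphs are hamiltonian. The first classification was for claw-free graphs.

\begin{theorem}[Brousek \cite{Br}]
Every claw-free HC-obstruction is a prism.
\end{theorem}

Ding and Marshall \cite{DM} solved the analogous problem for induced minors. The authors of \cite{CHQS} took up the problem of describing all HC-obstructions, and solved it for split graphs and for triangle-free graphs. The strongest further result we know concerns \emph{wheel-free} graphs, in which no vertex has three neighbors on an induced cycle avoiding it.

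\begin{theorem}[Chaniotis, Qu and Spirkl \cite{CQS}]\label{ThCQS}
All thetas, pyramids and prisms are HC-obstructions, and every wheel-free HC-obstruction is one of these.
\end{theorem}

We solve the problem without any restriction on the graph. An edge of a graph $H$ is \emph{forced} if it has an end of degree 2 in $H$. A path or cycle is \emph{forced} if all its edges are. Every Hamilton cycle contains all forced edges. Here is our first main result.

\begin{theorem}\label{ThA}
Every $2$-connected non-hamiltonian graph has a $2$-connected induced subgraph $H$ such that\\
\indent (1) some vertex of $H$ is incident with three forced edges; or\\
\indent (2) $H$ has a forced cycle that is not a Hamilton cycle; or\\
\indent (3) $V(H)$ is covered by three disjoint forced paths $\Pi_i$ from $a_i$ to $b_i$, where $A=\{a_1,a_2,a_3\}$ and $B=\{b_1,b_2,b_3\}$ are disjoint triangles and $a_i\not\sim b_j$ for $i\ne j$.
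\end{theorem}

Each outcome makes $H$ non-hamiltonian. In (3), a Hamilton cycle would consist of the three paths and a perfect matching of $A\cup B$. This matching contains some edge $a_ib_i$, which closes a shorter cycle. In particular every HC-obstruction has vertices of degree 2, so none is hypohamiltonian.

Our method comes from Li, Sang and Wang \cite{LSW}, who described the minimal 2-connected claw-free graphs without spanning $\varTheta$-subgraphs. They shrink part of a minimal graph to a path of degree-2 vertices, apply minimality, and put the deleted part back. What survives is an \emph{unfoldment} of a multi-graph, with cliques for vertices and paths for edges, and a parity argument finishes the proof. They assume that there are no claws. Our main task is to obtain the same structure when claws are allowed.

Section 2 states the exact list of HC-obstructions, Theorem~\ref{ThB}. Section 3 collects the lemmas. Theorems~\ref{ThA} and~\ref{ThB} are proved in Sections 4 and 5.

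\section{Minimal 2-connected non-hamiltonian graphs}

\subsection{Links, forced wheels and forced prisms}

Consider a 2-connected graph that is not a cycle. As in \cite{LSW}, vertices of degree 2 are \emph{red} and all others are \emph{blue}. A \emph{link} is a path of length at least 2 with blue ends and red inner vertices. Its ends may be adjacent.

A \emph{forced wheel} is a graph with a forced cycle $C$ and exactly one further vertex $w$, which has degree at least 3. We write $S$ for the set of blue vertices of $C$. Two edges of $\ind{S}$ \emph{cross} if their four ends are distinct and alternate on $C$.

A \emph{forced prism} is a graph as in Theorem~\ref{ThA}(3), and we keep the notation used there. Each $\Pi_i$ is directed from $a_i$ to $b_i$. A blue inner vertex of $\Pi_i$ is a \emph{pivot}.

\subsection{Characterization of minimal graphs}

Let $\HH_1$ be the class of thetas and $\HH_2$ the class of pyramids. Let $\HH_3$ be the class of forced wheels such that
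\begin{itemize}
\item[(W1)] $w$ is complete to $S$;
\item[(W2)] whenever $u,v\in S$ are adjacent, $u$ is complete to the set of vertices of $S$ inside one of the two $u$--$v$ arcs of $C$;
\item[(W3)] the ends of any two crossing edges form a clique.
\end{itemize}
Condition (W3) is a version of the Ptolemy condition of Holm, J{\o}rgensen and Rubey \cite{HJR}. Let $\HH_4$ be the class of forced prisms such that
\begin{itemize}
\item[(P1)] if $s$ is a pivot on $\Pi_i$, then $s$ has neighbors in both $A\setminus\{a_i\}$ and $B\setminus\{b_i\}$, $s$ is complete to $A$ or to $B$, and $a_i\not\sim b_i$;
\item[(P2)] the pivots form a clique;
\item[(P3)] if $u$ is a pivot on $\Pi_j$ and $s$ is a pivot on another path, then $s\sim a_j$ implies $N_A(u)\subseteq N_A(s)$, and $s\sim b_j$ implies $N_B(u)\subseteq N_B(s)$;
\item[(P4)] if a pivot $s$ precedes a pivot $s'$ on $\Pi_i$, then $N_B(s)=\{b_\ell\}$, $N_A(s')=\{a_\ell\}$ and $a_\ell\sim b_\ell$ for some $\ell\ne i$.
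\end{itemize}
The members of $\HH_4$ without pivots are the prisms. The triangle-free wheels and the split wheel-like obstructions (``novae'') of \cite{CHQS} with $|S|\ge3$ are the members of $\HH_3$ with $\ind{S}$ edgeless or complete. Our second main result is the full list.

\begin{theorem}\label{ThB}
A graph is an HC-obstruction if and only if it belongs to $\HH_1\cup\HH_2\cup\HH_3\cup\HH_4$.
\end{theorem}

Thus, for any set $\mathcal F$ of graphs, all 2-connected $\mathcal F$-free graphs are hamiltonian if and only if every graph in these four classes has an induced subgraph in $\mathcal F$.

\section{Preliminaries}

A 2-connected induced subgraph that contains an inner vertex of a link contains the whole link. So contracting an edge between two red vertices, or the reverse operation, preserves the property of being an HC-obstruction. It also preserves each class defined above. We call a graph \emph{reduced} if no two red vertices are adjacent. This reduction and Lemma~\ref{LeCut} appear in \cite{CQS} for wheel-free graphs; see also \cite[Claim 2]{LSW}.

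In this section $G$ is an HC-obstruction. The first lemma is the replacement step of \cite{LSW}.

\begin{lemma}\label{LeRep}
Let $H$ be a $2$-connected proper induced subgraph of $G$, and let $\Pi$ be a forced path of $H$. Then no path of $G$ has the same ends as $\Pi$ and has vertex set $V(\Pi)\cup(V(G)\setminus V(H))$.
\end{lemma}

\begin{proof}
Substituting such a path for $\Pi$ in a Hamilton cycle of $H$ would give a Hamilton cycle of $G$.
\end{proof}

A \emph{tripod at $x$} is a connected induced subgraph of $G-x$ in which three neighbors of $x$ have degree 1. The description of minimal tripods below is standard.

\begin{lemma}\label{LeTri}
If $G$ has a tripod, then $G\in\HH_1\cup\HH_2$.
\end{lemma}

\begin{proof}
Let $T$ be a minimal tripod at $x$, with $a,b,c$ as the three neighbors. In $T$, take a shortest $a$--$b$ path $P$, and a shortest path from $c$ to a vertex $z$ with a neighbor on $P$. If $z$ has two nonadjacent neighbors on $P$, delete the part of $P$ strictly between its first and last neighbors. The result is a subdivided claw, or a triangle with three pendant paths, with leaves $a,b,c$. By minimality it equals $T$, and $x$ is adjacent to no vertex of degree 2 in $T$. So $\ind{T\cup\{x\}}$ is a theta or a pyramid. It is 2-connected and non-hamiltonian, and hence equals $G$.
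\end{proof}

There is a tripod at $x$ if $x$ is blue and has three red neighbors. There is also one if $x$ and another vertex $y$ both have neighbors in three disjoint, pairwise nonadjacent, connected subgraphs of $G-\{x,y\}$.

\begin{lemma}\label{LeCut}
Suppose that $G$ is reduced and $G\notin\HH_1\cup\HH_2$. If $\{x,y\}$ is a $2$-cut, then $G-\{x,y\}$ has exactly two components, and one of them is a single red vertex.
\end{lemma}

\begin{proof}
By Lemma~\ref{LeTri} there are only two components $D_1,D_2$. Let $P_i$ be a shortest $x$--$y$ path with nonempty interior in $D_i$. If $D_2$ is not the interior of $P_2$, then $\ind{D_1\cup P_2}$ has a Hamilton cycle. This cycle contains $P_2$, so $\ind{D_1\cup\{x,y\}}$ has a Hamilton $x$--$y$ path. The same holds with the indices exchanged. Since $G$ is non-hamiltonian, some $D_i$ is the interior of $P_i$. Its vertices are red, so $|D_i|=1$.
\end{proof}

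\begin{lemma}\label{LeFor}
Suppose that no vertex of $G$ has two red neighbors. Let $b\in V(G)$, and let $D_1,\dots,D_m$ be disjoint, pairwise nonadjacent, connected subgraphs of $G-N[b]$. Then the bipartite graph that joins $s\in N(b)$ to $D_i$ whenever $s$ has a neighbor in $D_i$ is a forest.
\end{lemma}

\begin{proof}
Otherwise let $s_1D_1s_2\dots s_kD_ks_1$ be a shortest cycle, and let $P_i$ be a shortest $s_i$--$s_{i+1}$ path with nonempty interior in $D_i$. Then $H=\ind{\{b\}\cup\bigcup P_i}$ is 2-connected, and the inner vertices of each $P_i$ have degree 2 in $H$. So $\bigcup P_i$ is a forced cycle of $H$ that misses $b$. Hence $H=G$, and $s_1$ has two red neighbors.
\end{proof}

\section{Proof of Theorem \ref{ThA}}

Most of the work goes into the following special case.

\begin{proposition}\label{PrCore}
Let $G$ be a reduced HC-obstruction in which no vertex has two red neighbors. Then $G$ is a prism.
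\end{proposition}

Let $G$ be such a graph. Then $|V(G)|\ge5$ and $G\notin\HH_1\cup\HH_2$, so $G$ has no tripod. A blue vertex $x$ is \emph{tied} if it has a red neighbor $\bar x$, and \emph{free} otherwise. If $x$ is tied, let $x'$ be the other neighbor of $\bar x$, and put
$$K(x)=N(x)\setminus N[x'],\qquad I(x)=(N(x)\cap N(x'))\setminus\{\bar x\}.$$
Then $x'$ is tied, $x''=x$, and $K(x)\cup I(x)=N(x)\setminus\{\bar x,x'\}$ consists of blue vertices.

\begin{claim}\label{ClCyc}
(1) If $v$ is free, then $G-v$ has a Hamilton cycle $C_v$, no edge of $C_v$ has both ends in $N(v)$, and $G-N[v]$ is connected.

(2) If $x$ is tied, then $G-\{\bar x,x'\}$ has a Hamilton cycle on which both neighbors of $x$ lie in $K(x)$. In particular $|K(x)|\ge2$.
\end{claim}

\begin{proof}
By Lemma~\ref{LeCut}, the graphs $G-v$ and $G-\{\bar x,x'\}$ are 2-connected, and hence hamiltonian. The stated properties of the cycles hold because the missing vertices cannot be inserted.

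Delete from $G-v$ all edges inside $N(v)$. The remaining graph contains $C_v$, so it is 2-connected. If $G-N[v]$ were disconnected, some vertex of $N(v)$ would therefore have neighbors in two of its components. By Lemma~\ref{LeFor} this vertex would be a cut-vertex of the remaining graph.
\end{proof}

\begin{claim}\label{ClDom}
Let $x$ be tied, and let $b,c\in K(x)\cup I(x)$ be nonadjacent. Then one of them, say $b$, is tied, belongs to $I(x)$, and satisfies $N(x')\setminus\{\bar x\}\subseteq N[b]$.
\end{claim}

\begin{proof}
An induced $\bar x$--$c$ path in $G-N[b]$ and an induced $\bar x$--$b$ path in $G-N[c]$ would together induce a tripod at $x$. So we may assume that $\bar x$ and $c$ lie in different components of $G-N[b]$. By Claim~\ref{ClCyc}(1), $b$ is tied. Put $X=N(b)$, $t=\bar b$ and $v=b'$. Note that $x\ne v$, since $\bar x\notin X$.

Let $\Gamma$ be obtained from $G-b$ by deleting all edges inside $X$ other than $tv$. Vertices of $\Gamma$ outside $X$ have the same neighbors in $\Gamma$ as in $G$. By Lemma~\ref{LeFor}, $\bar x$ and $c$ lie in different components of $\Gamma-x$. Let $T$ be the component of $\Gamma$ containing $t$.
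\begin{itemize}
\item If $x\in T$, let $T_0$ be the component of $\Gamma-x$ containing $t$, and let $U=T\setminus T_0$.
\item If $x\notin T$, let $T_0=T$, and let $U$ be the component of $\Gamma$ containing $x$.
\end{itemize}
In both cases $U$ induces a connected subgraph $\Gamma[U]$ of $\Gamma$, and it contains $x$ and at least one of $\bar x,c$. Also $K(v)\subseteq T_0$. Every edge of $G-b$ leaving $U$ has both ends in $X$, except for the edges of $\Gamma$ from $x$ to $T_0$ when $x\in T$.

Let $L$ be the component of $G-b-U$ containing $T_0$, and let $R=V(G)\setminus(L\cup\{b\})$. Then $\ind{R}$ is connected, and the vertices of $R\setminus X$ have all their neighbors in $R$. A cut-vertex of $\ind{R\cup\{b\}}$ would thus be a cut-vertex of $G$. So $\ind{R\cup\{b\}}$ is 2-connected.

We first find a Hamilton path $P$ of $\ind{R\cup\{b\}}$ from a vertex $r\in U\cap X$ to $b$, where $r$ has a neighbor in $L$, and $r=x$ if $x\in T$. If $x\in T$, let $Q$ be a shortest $t$--$x$ path in $\Gamma$. If $x\notin T$, let $Q$ be a shortest path in $G-b$ from $t$ to a vertex $r^*$ with a neighbor in $U$. The graph $H=\ind{R\cup Q\cup\{b\}}$ is 2-connected. It contains at most one vertex of $K(v)$, so $H\ne G$, and $H$ has a Hamilton cycle.

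If $x\in T$, then the vertices of $Q$ outside $X$ have degree 2 in $H$, as does $t$. So the path formed by $bt$ and $Q$ is forced in $H$, and the rest of the cycle is $P$. If $x\notin T$, then $\{b,r^*\}$ separates the nonempty set $Q-r^*$ from $R$ in $H$. So the cycle contains a path from $r^*$ to $b$ with interior $R$, and deleting $r^*$ gives $P$.

The vertices of $L\setminus X$ have all their neighbors in $L\cup\{r\}$. As before, $\ind{L\cup\{r,b\}}$ is 2-connected. Define a path $\Pi$ as follows.
\begin{itemize}
\item If $R=U$, let $\Pi$ be a shortest path in $\Gamma[U]$ between the two ends of $P-b$.
\item If $R\ne U$, take a shortest path in $\Gamma[U]$ from $r$ to a vertex with a neighbor $y\in R\setminus U$. Then $y\in X$, and we extend the path by $y$ and $b$ to get $\Pi$.
\end{itemize}
The graph $H'=\ind{L\cup\Pi\cup\{b\}}$ is 2-connected. The vertices of $\Pi\cap U$ outside $X$ have degree 2 in $H'$, and so does $y$. Hence $\Pi$ is forced in $H'$. Lemma~\ref{LeRep}, applied with the path $P-b$ or $P$ respectively, gives $H'=G$.

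If $R\ne U$, then $b$ has two red neighbors $t$ and $y$, which is impossible. So $U=V(\Pi)$, and all vertices of $U\setminus X$ are red. As $c$ is blue, $c\notin U$. Hence $x\in T$, $\bar x\in U$, and $\Pi$ starts at $x$. Every edge of $\Pi$ has a red end and no vertex has two red neighbors, so $\Pi=x\bar xx'$. Thus $x'\in X$, and $\bar x$ is the only neighbor of $x'$ in $\Gamma$. This is the assertion.
\end{proof}

\begin{claim}\label{ClCli}
If $x$ is tied, then $K(x)\cup I(x)$ is a clique.
\end{claim}

\begin{proof}
By Claim~\ref{ClDom}, $K(x)$ is a clique. So is $I(x)$, since $\bar x$ and two nonadjacent vertices of $I(x)$ would give a tripod at $x$. Call $(x,b)$ \emph{bad} if $b\in I(x)$ has a non-neighbor in $K(x)$. Then $b$ is tied and $N(x')\setminus\{\bar x\}\subseteq N[b]$, by Claim~\ref{ClDom}. We first show that
\begin{equation}\label{EqBad}
\text{if $(x,b)$ is bad, then $x,x'\in K(b)$.}
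\end{equation}
As $K(x)$ is a clique, we can skip $x$ on the cycle of Claim~\ref{ClCyc}(2). This gives a Hamilton cycle of $G-\{x,\bar x,x'\}$. It has length at least 4, since it contains $K(x)$ and $K(x')$. Let $z$ be the neighbor of $b$ on it other than $\bar b$. Then $z\ne b'$. Moreover $z$ is adjacent to neither $x$ nor $x'$, since otherwise $x\bar xx'$ could be inserted between $b$ and $z$.

If $x'\in I(b)$, then $z\in K(b)$ and $(b,x')$ is bad. This gives $K(b')\subseteq N[x']\setminus\{\bar x\}\subseteq N[b]$, so $K(b')=\emptyset$, a contradiction. Hence $x'\in K(b)$. It follows that $z\in I(b)$, and then that $x\in K(b)$. This proves \eqref{EqBad}.

Now suppose that $(x,b)$ is bad, and choose $y\in K(x')\setminus\{b'\}$. Then $y\sim b$ and $y\not\sim x$, so $y\in I(b)$ and $(b,y)$ is bad. Therefore $b,b'\in K(y)$ and $K(b')\subseteq N(y)$. Choose $k\in K(b')\setminus\{y'\}$. Since $k\not\sim b$, we have $k\in I(y)$. Since $k\notin N[b]$, we have $k\notin N[x']$. But $x'\in K(y)\cup I(y)$, so $x'\in K(y)$. Hence $x'\sim b'$, contrary to $x'\in K(b)$.
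\end{proof}

No free vertex $v$ has a tied neighbor $u$. Indeed, the neighbor of $u$ on $C_v$ other than $\bar u$ is not $u'$. By Claim~\ref{ClCli} it would be adjacent to $v$, contrary to Claim~\ref{ClCyc}(1). Since $G$ is connected, only two cases remain.

\begin{case}
Every blue vertex is tied.
\end{case}

Suppose that $b\in I(x)$, and choose $y\in K(x')\setminus\{b'\}$. By Claim~\ref{ClCli} for $x'$, we have $y\sim b$. So $x$ and $y$ are nonadjacent vertices of $K(b)\cup I(b)$, a contradiction. Hence $I(x)=\emptyset$ for all $x$.

Delete the red vertices and all edges of the form $xx'$. By Claim~\ref{ClCli}, what remains is a disjoint union of cliques, each of size at least 3. So, apart from the edges $xx'$, $G$ is an unfoldment in the sense of \cite{LSW} of a loopless multi-graph $F$. The vertices of $F$ are these cliques, its edges are the links, and its minimum degree is at least 3.

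Considering an end of a longest path, we find a subgraph $F'$ of $F$ formed by three internally disjoint paths between two vertices. The links of $F'$ induce a 2-connected subgraph of $G$. A Hamilton cycle of this subgraph would trace an Euler tour of $F'$, but $F'$ has vertices of degree 3. So $F'=F$ by minimality. Hence $F$ consists of three parallel edges, and $G$ is a prism.

\begin{case}
Every vertex is free.
\end{case}

By Lemma~\ref{LeCut}, $G$ is 3-connected. We show that this case cannot occur.

\begin{claim}\label{ClThree}
For every vertex $v$, the graph $\ind{N(v)}$ has at least three components.
\end{claim}

\begin{proof}
Put $X=N(v)$ and $W=G-N[v]$. By Claim~\ref{ClCyc}(1), $W$ is connected and every vertex of $X$ has two neighbors in $W$.

Suppose that $W$ has a cut-vertex $w$. Let $\Gamma$ be obtained from $G-\{v,w\}$ by deleting all edges inside $X$. It has the Hamilton path $C_v-w$. So some $u\in X$ has neighbors in two components of $W-w$, and $u$ is a cut-vertex of $\Gamma$ by Lemma~\ref{LeFor}. Thus the two paths $Z_1,Z_2$ of $C_v-\{u,w\}$ span the two components of $\Gamma-u$. Each of them meets $X$, because $\{u,w\}$ is not a 2-cut of $G$.

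Some component $D\subseteq Z_2$ of $W-w$ has neighbors of both $u$ and $w$. Let $\Pi$ be a shortest $u$--$w$ path with nonempty interior in $D$. Then $\ind{Z_1\cup\Pi\cup\{v\}}$ is a 2-connected proper subgraph in which $\Pi$ is forced. The $u$--$w$ arc of $C_v$ through $Z_2$ contradicts Lemma~\ref{LeRep}. So $W$ has no cut-vertex.

For each component $X_i$ of $\ind{X}$ with $|X_i|\ge2$, the graph $\ind{X_i\cup\{v\}}$ is hamiltonian by minimality. Hence, if there are at most two components, $\ind{X\cup\{v\}}$ has a Hamilton path with both ends $y,z$ in $X$. As $|X|\ge3$, the graph $\ind{W\cup\{y,v,z\}}$ is a 2-connected proper subgraph. The path $yvz$ is forced in it, which contradicts Lemma~\ref{LeRep}.
\end{proof}

Choose a vertex $x$ and pairwise nonadjacent neighbors $a,b,c$ of $x$ such that the component $Z$ of $G-N[a]-N[b]$ containing $c$ is as large as possible. By Claim~\ref{ClCyc}(1), there are an induced $a$--$b$ path $P$ in $G-N[c]$ and an induced $b$--$c$ path in $G-N[a]$. Let $p$ and $q$ be the neighbors of $b$ on these two paths. Then $q$ has a neighbor in $Z$.

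To \emph{attach $c$} to a set $Y$ is to add to $Y$ a shortest path in $Z$ from $c$ to a vertex with a neighbor in $Y$. All tripods below are at $x$, with $a,b,c$ of degree 1. No vertex of $Z$ has a neighbor on $P$, since otherwise attaching $c$ to $P$ gives a tripod.

\begin{claim}\label{ClFar}
Let $r\in N(p)\setminus N[b]$, and suppose that $a$ is not adjacent to both $p$ and $r$. Then $N[r]$ is disjoint from $Z\cup\{q\}$.
\end{claim}

\begin{proof}
We have $r\notin Z\cup\{q\}$, and the claim is clear if $r=a$.

Suppose that $r\sim a$, so that $p\not\sim a$. If $r$ has a neighbor in $Z$, attaching $c$ to $\{a,r,p,b\}$ gives a tripod. If it has none and $r\sim q$, attaching $c$ to $\{a,r,q,b\}$ gives a tripod.

Suppose that $r\notin N[a]$. Then $r$ lies in a component $D\ne Z$ of $G-N[a]-N[b]$, and we need only exclude $r\sim q$. Assume $r\sim q$. Since $G-N[b]$ is connected, $D$ has a neighbor $a^*\in N(a)\setminus N[b]$. Attaching $c$ to $D\cup\{a,a^*,q,b\}$ gives a tripod unless $c$ is adjacent to both $a^*$ and $q$. So it is adjacent to both. Next, $p\sim a$, since otherwise $D\cup\{a,a^*,c,p,b\}$ induces a tripod. Now $\ind{\{a,p,b,q,c,a^*,r\}}$ is a 2-connected proper subgraph in which $a,b,c$ have degree 2. Its forced cycle $apbqca^*a$ misses $r$, contrary to minimality.
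\end{proof}

By Claim~\ref{ClThree}, there are two components of $\ind{N(p)}$ that avoid $b$. Pick vertices $r_1,r_2$ from them, taking $a$ if it lies in one of them. Claim~\ref{ClFar} applies to both. So $r_1,r_2,b$ are pairwise nonadjacent neighbors of $p$, and the connected set $Z\cup\{q,b\}$ avoids $N[r_1]\cup N[r_2]$. This contradicts the choice of $Z$, and proves Proposition~\ref{PrCore}.

\medskip
Every 2-connected non-hamiltonian graph has an induced HC-obstruction. So Theorem~\ref{ThA} follows from the next statement.

\begin{proposition}\label{PrAll}
Every HC-obstruction $G$ is a theta, a pyramid, a forced wheel or a forced prism.
\end{proposition}

\begin{proof}
By Lemma~\ref{LeTri} we may assume that no vertex has three red neighbors. Then $G$ has no tripod.

\underline{Case A. $G$ has a forced cycle $C$.} Let $Q$ be a shortest path with distinct ends on $C$ and nonempty interior outside $C$. Then $\ind{C\cup Q}$ is 2-connected and non-hamiltonian, so it equals $G$. Each end of $Q$ has two red neighbors on $C$, so its neighbor on $Q$ is blue. By the choice of $Q$, this is possible only if $Q$ has just one inner vertex. So $G$ is a forced wheel.

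\underline{Case B. $G$ has no forced cycle.} We show by induction on the number of edges that $G$ is a forced prism. We may assume that $G$ is reduced. By Proposition~\ref{PrCore}, we may also assume that some vertex $x$ has exactly two red neighbors $a,c$. Let $p$ and $q$ be the other neighbors of $a$ and $c$. They are distinct, as there is no forced cycle. Let $G'$ be obtained by deleting all edges at $x$ except $xa$ and $xc$.

Suppose that $G'$ has a cut-vertex $z$. Then $\{x,z\}$ is a 2-cut of $G$ separating a blue neighbor of $x$ from $\{a,c\}\setminus\{z\}$. By Lemma~\ref{LeCut}, $z$ is blue and $a,c$ lie in a one-vertex component, which is absurd. So $G'$ is 2-connected.

Let $Y\subsetneq V(G)$ induce a 2-connected subgraph of $G'$. If $x\in Y$, then $a,c\in Y$. So a Hamilton cycle of the subgraph of $G$ induced by $Y$ uses no deleted edge. Hence $G'$ is an HC-obstruction.

We next show that no neighbor $u$ of $x$ has degree 3 in $G$. Suppose that $N(u)=\{x,u_1,u_2\}$. If $u=p$, then $\{a,p\}$ is a component of the graph obtained by deleting a 2-cut. By Lemma~\ref{LeCut}, $G$ then has the Hamilton cycle $xapqcx$. So $u\ne p$, and likewise $u\ne q$. Hence $G-\{x,u\}$ is connected.

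Every induced $a$--$c$ path in $G-\{x,u\}$ contains both $u_1$ and $u_2$. Otherwise, joining $u$ to it by a shortest path in $G-x$ would give a tripod at $x$. Say $u_1$ precedes $u_2$ on one such path. Then $\{x,u_1\}$ separates $a$ from $u$, so $u_1=p$ by Lemma~\ref{LeCut}. Similarly $u_2=q$.

As $G$ is non-hamiltonian, $G-\{x,a,c,p,q,u\}$ has a component $D$. Its neighbors lie in $\{x,p,q\}$. If they include $x$ and $p$, then $a$, $u$ and $D$ give a tripod at $x$, and similarly for $x$ and $q$. So they are just $p$ and $q$. By Lemma~\ref{LeCut}, $D$ is a single red vertex. It lies on a forced cycle with $p,a,x,c,q$, a contradiction.

Thus $x$ is the only new red vertex of $G'$, and $G$ and $G'$ have the same forced edges. So $G'$ has no forced cycle and no vertex with three red neighbors. By induction it is a forced prism. The red vertex $x$ is not in $A\cup B$, so $G$ is a forced prism with the same three paths.
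\end{proof}

\section{Proof of Theorem \ref{ThB}}

By Theorem~\ref{ThCQS} and Proposition~\ref{PrAll}, it remains to decide which forced wheels and forced prisms are HC-obstructions. All of them are 2-connected and non-hamiltonian, and we may assume that they are reduced.

\begin{proof}[Proof of the necessity]
Let $G$ be an HC-obstruction. To \emph{test} a set is to take a Hamilton cycle of the subgraph it induces. In each test below this subgraph is proper and 2-connected. The named subpaths of $C$ or of the $\Pi_i$ are forced in it, so the cycle contains them.

\underline{Case A. $G$ is a forced wheel.} Let $s_1s_3$ and $s_2s_4$ be crossing edges. Testing the arc from $s_1$ through $s_2,s_3$ to $s_4$ gives $s_1\sim s_4$. By symmetry (W3) holds.

If (W1) fails, there are consecutive neighbors $y,z$ of $w$ with a vertex of $S$ between them. By Lemma~\ref{LeCut}, $\{y,z\}$ is not a 2-cut. So some edge $uu'$ joins a vertex $u$ inside this $y$--$z$ arc to a vertex $u'$ inside the other one. Testing $w$ together with the arc from $u$ through $z,u'$ to $y$ gives $w\sim u$, a contradiction.

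If (W2) fails, then $u$ has non-neighbors $y,z\in S$ inside the two different $u$--$v$ arcs. Testing $u$ and $w$ together with the arc from $y$ through $v$ to $z$ gives $u\sim y$ or $u\sim z$, a contradiction.

\underline{Case B. $G$ is a forced prism.} Let $\{i,j,k\}=\{1,2,3\}$, and let $s$ be a pivot on $\Pi_i$.

\emph{Condition (P1).} If all neighbors of $s$ lie on $\Pi_i$, delete the vertices other than $s$ strictly between its first and last neighbors. This leaves a smaller forced prism. So $s$ has a neighbor on $\Pi_j\cup\Pi_k$. Test $\Pi_i[a_i,s]\cup\Pi_j\cup\Pi_k$. The cycle must use $b_jb_k$, and hence joins $s$ to $a_j$ or $a_k$. By symmetry $s$ is also adjacent to $b_j$ or $b_k$.

Say $s\sim a_j$. If $a_i\sim b_i$, then testing $\Pi_i\cup\{a_j\}$ gives $a_j\sim b_i$. So $a_i\not\sim b_i$. Now test $\Pi_j\cup\Pi_k\cup\{s\}\cup(\{a_i,b_i\}\setminus N(s))$. The cycle consists of $\Pi_j$, $\Pi_k$, an $a_j$--$a_k$ path and a $b_j$--$b_k$ path. Say $s$ lies on the $a_j$--$a_k$ path. Then this path is $a_jsa_k$, and $a_i$ is not in the tested set. So $s$ is complete to $A$.

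\emph{Condition (P4).} Let $y\in N_B(s)$ and $z\in N_A(s')$ be arbitrary. Testing $\Pi_i\cup\{y,z\}$ gives $z=a_\ell$, $y=b_\ell$ and $z\sim y$ for some $\ell\ne i$. Since $y$ and $z$ were arbitrary, (P4) follows.

\emph{Condition (P3).} Suppose that $s\sim a_j$ and $z\in N_A(u)\setminus N(s)$. Let $y=b_j$ if $s\sim b_j$, and otherwise let $y$ be any neighbor of $s$ in $B$. Test $\Pi_j\cup\{z,s,y\}$. On the cycle, $z$ must lie between $a_j$ and $y$, so $y\ne b_j$. Then $s$ must lie between $y$ and $b_j$, contrary to the choice of $y$. The statement for $B$ is symmetric.

\emph{Condition (P2).} Two pivots on the same path are both adjacent to $a_\ell$ and $b_\ell$, by (P1) and (P4). Testing them with $\Pi_\ell$ shows that they are adjacent. Now let $u$ be a pivot on $\Pi_j$. By (P1) and (P3), $s$ and $u$ have the same neighbors in $\{a_k,b_k\}$. If they are adjacent to both, test $\Pi_k\cup\{s,u\}$. Otherwise we may assume that they miss $a_k$. Then both are adjacent to $b_k$ and $a_i$, and we test $\Pi_k\cup\{a_i,s,u\}$. In either case $s\sim u$.
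\end{proof}

\begin{proof}[Proof of the sufficiency for $\HH_3$]
Let $G\in\HH_3$, let $uv$ be an edge of $\ind{S}$, and let $S_1,S_2$ be the sets of vertices of $S$ inside the two $u$--$v$ arcs. We claim that, after possibly exchanging $S_1$ and $S_2$,
\begin{equation}\label{EqArc}
\text{$S_1\cup\{u,v\}$ is a clique, or both $S_1\cup\{u\}$ and $S_2\cup\{v\}$ are cliques.}
\end{equation}
If $u$ and $v$ are complete to the same $S_i$, then (W3) gives the first outcome. Otherwise, by (W2), we may assume that $u$ is complete to $S_1$ but not to $S_2$, and that $v$ is complete to $S_2$ but not to $S_1$. Let $y$ be the vertex of $S_1$ next to $v$. If $y$ were complete to $S_2$, then so would be $u$, by (W3). So (W2) for the edge $yu$ shows that $y$ is complete to $S_1\setminus\{y\}$. By (W3), $S_1\cup\{u\}$ is a clique. The same argument applies to $S_2\cup\{v\}$.

Let $H$ be a 2-connected proper induced subgraph of $G$. We may assume that $H$ does not contain $C$. List $S\cap H$ in cyclic order. A \emph{gap} is a pair of consecutive vertices such that the arc of $C$ between them is not in $H$. It is \emph{open} if the two vertices are nonadjacent.

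Suppose that $w\notin H$. Let $y,z$ form a gap, and order $S\cap H$ from $z$ to $y$ the other way around $C$. Let $u$ be the last neighbor of $z$ in this order. If $u\ne y$, then some edge passes over $u$, as $u$ is not a cut-vertex. This edge crosses $zu$, so (W3) gives $z$ a later neighbor. Hence no gap is open, and following $C$ gives a Hamilton cycle of $H$.

Suppose that $w\in H$. If at most one gap is open, we follow $C$ and insert $w$ in a gap, choosing the open one if it exists. Otherwise two open gaps split $S\cap H$ into two intervals. As $H-w$ is connected, some edge $uv$ joins these intervals. Each $u$--$v$ arc contains an open gap, so the second outcome of \eqref{EqArc} holds, and the only open gaps are the two between its cliques. Following $C$, we cover $H-w$ by two paths starting at $u$ and $v$. Together with $uv$ and $w$ they form a Hamilton cycle.
\end{proof}

\begin{proof}[Proof of the sufficiency for $\HH_4$]
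Let $G\in\HH_4$. If $s$ precedes $s'$ as in (P4), then $s$ is complete to $A$ and $s'$ to $B$. So no path has three pivots. In this situation $\Pi_\ell$ has no pivot, and $a_\ell,b_\ell$ are adjacent to all pivots, by (P1) and (P3).

Let $H$ be a 2-connected proper induced subgraph of $G$. Call $\Pi_i$ \emph{full} if it lies in $H$, and let $f\le2$ be the number of full paths. If $\Pi_i$ is not full, the components of the subgraph of the path $\Pi_i$ induced by $V(H)$ that contain a pivot are called \emph{arms}. An arm is \emph{left} if it contains $a_i$, or if it avoids $b_i$ and starts at a pivot complete to $A$. Otherwise it is \emph{right}, and then it contains $b_i$ or ends at a pivot complete to $B$.

Each $\Pi_i$ has at most one arm of each kind. If $a_i\in H$ is not on the left arm of $\Pi_i$, we extend that arm by $a_i$, and we do the same on the right. The \emph{root} of an arm is its first vertex if the arm is left, and its last vertex if it is right. The other end is a pivot, called the \emph{tip}. Vertices of $H\cap(A\cup B)$ on no arm and no full path are \emph{spare}. The following facts, and their mirror images, are immediate.
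\begin{itemize}
\item[(a)] The tips form a clique. The left roots together with $A\cap H$ form a clique.
\item[(b)] A vertex of $A$ adjacent to a pivot of a right arm is adjacent to its tip.
\item[(c)] The left tip on $\Pi_i$ is adjacent to $a_j$ for some $j\ne i$, and also to the left root on $\Pi_j$ if there is one.
\end{itemize}

If $f=2$, say with $\Pi_j,\Pi_k$ full, take the cycle $\Pi_j\cup\Pi_k+a_ja_k+b_jb_k$. By (a) and (c) we can insert the left arm or the spare vertex $a_i$ in $a_ja_k$, and likewise on the right. This gives a Hamilton cycle.

We now use downward induction on $f$. Suppose that $a_j,b_j\in H$ are adjacent and $\Pi_j$ is not full. Then $\Pi_j$ is a link. We take a Hamilton cycle of $\ind{H\cup\Pi_j}$ and replace $\Pi_j$ by $a_jb_j$. So we may assume that
\begin{equation}\label{EqCh}
\text{$f\le1$, and $H$ contains an edge $a_jb_j$ only if $\Pi_j$ is full.}
\end{equation}

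\begin{claim}\label{ClOne}
Suppose that the full paths and the arms number one in total, and that $H$ contains a pivot. Then $A\cap H$ or $B\cap H$ is empty.
\end{claim}

\begin{proof}
Suppose not. The first pivot in $H$ is not a cut-vertex, so $H$ has two pivots and $a_\ell\in H$. Similarly $b_\ell\in H$, contrary to \eqref{EqCh}.
\end{proof}

\begin{claim}\label{ClExit}
Suppose that there is a right arm, and that the full paths and left arms number one in total. Let $M\subseteq\Pi_k\cup\{a_k\}$ be this path or arm. Let $Y$ be the set of spare vertices of $A$ if there are any, and otherwise let $Y$ consist of the first vertex of $M$. Then a vertex of $Y$ is adjacent to a right tip.
\end{claim}

\begin{proof}
Suppose not. By (P2) and (b), $Y\subseteq A$, and $Y$ has no neighbor among the pivots of right arms. If $M$ has no pivot, then it is full, and $a_k$ or $b_k$ is a cut-vertex of $H$. So let $r$ be the first pivot of $M$.

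If $\Pi_k$ has a second pivot, then $a_\ell\notin H$, as $a_\ell$ would be spare and adjacent to every pivot. So such a pivot has no neighbor in $A\cap H$. Since $r$ is not a cut-vertex, some vertex of $A\cap H$ is therefore adjacent to a pivot $u$ of a right arm on another path. This vertex is not in $Y$. So it is $a_k$, and $Y$ consists of spare vertices. By (P3), $N_A(r)\subseteq N_A(u)$, so $r$ has no neighbor in $Y$. Hence $a_k$ is a cut-vertex, a contradiction.
\end{proof}

\underline{Case A. $f=1$.} Let $\Pi_k$ be full. If there is no arm, then $\Pi_k$ has no pivot by Claim~\ref{ClOne}. There is then no spare vertex either, and $H$ is a cycle. So assume that there is an arm.

If there is a left arm, then some path starts at $a_k$, covers $A\cap H$ and the left arms, and ends at any prescribed left tip. For one arm this follows from (a). For two arms, we traverse the other arm first, in the direction provided by (c). If there is no left arm, Claim~\ref{ClExit} gives a path that starts at $a_k$, covers $A\cap H$, and ends at a neighbor of a right tip. The same holds on the right. Two such paths can be joined at their ends, and with $\Pi_k$ they form a Hamilton cycle.

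\underline{Case B. $f=0$.} If there is no arm, then $H$ is a triangle.

Suppose that there is one arm. By Claim~\ref{ClOne} we may assume that $B\cap H=\emptyset$. Then $H$ consists of a subpath $Q$ of some $\Pi_k$, containing the pivots of $H$, and a clique $A'\subseteq A$. If $Q$ is a single vertex, then $H$ is clearly hamiltonian. Otherwise the first vertex of $Q$ is complete to $A'$. As $H$ has no cut-vertex, either the last vertex of $Q$ has a neighbor in $A'$, or $A'=\emptyset$ and $Q$ is a link with adjacent ends. Again $H$ is hamiltonian.

Suppose that there are at least two arms. The \emph{left part} of $H$ consists of $A\cap H$ and the left arms, and the \emph{right part} is defined similarly. If there are two or three left arms, then the left part has a Hamilton path between any two prescribed left tips. This follows from (a), with a third arm inserted between the other two roots by (c). If there is exactly one left arm, then by Claim~\ref{ClExit} the left part has a Hamilton path from its tip to a neighbor of a right tip. The same holds on the right. So if both kinds of arms occur, two such paths can be joined into a Hamilton cycle.

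Finally, suppose by symmetry that all arms are left. If $B\cap H=\emptyset$, we close a Hamilton path of the left part by the edge between its tips. Otherwise, by 2-connectivity and \eqref{EqCh}, the clique $B\cap H$ has a Hamilton path whose ends are adjacent to two distinct pivots. If these lie on the same arm, then one of the ends is $b_\ell$, which is adjacent to all pivots. So we may take them on different arms, and by (b) we may take them to be tips. A Hamilton path of the left part between these tips completes a Hamilton cycle of $H$.
\end{proof}

\end{document}
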